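# Optimal periodic force for stochastic resonance in two coupled overdamped anharmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest signal-to-noise ratio (SNR) that a slow subthreshold periodic force of given amplitude can produce in two coupled overdamped anharmonic oscillators with Gaussian white noise. The optimization is over all waveforms, and neither linear response nor a two-state approximation is used. As the period $T$ grows, the optimal peak height is asymptotic to $K\ln T/(2\Delta)$, where $K$ is explicit and $\Delta$ is the activation energy of the shallow well. The square wave attains this value, and every asymptotically optimal force converges to a square wave. The optimal noise intensity is $2\Delta/\ln T$, twice the value given by time-scale matching. Between these two intensities the orbit is locked to the square wave, yet the SNR vanishes as a power of $T$.

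*Keywords:* coupled anharmonic oscillators; stochastic resonance; optimal waveform; signal-to-noise ratio; residence time.

## 1. Introduction

Noise can improve the response of a bistable system to a periodic force, an effect known as stochastic resonance [1]. Its strength depends on the shape of the force. Gandhimathi, Murali and Rajasekar [2] simulated six shapes at one frequency and found the largest SNR for the square wave. For their zero-mean forces, the SNR peaked where the mean residence time was half the period. Large SNR gains with rectangular signals had been observed in the double well [3,4], and Casado-Pascual et al. [5] explained them by a two-state approximation.

Rigorous studies have mainly located the transitions between wells [6–8], most recently in the work of Landim and Lee [9]. Imkeller and Pavlyukevich [10] showed that motion inside the wells can invalidate two-state predictions for the spectral amplification. Cho [11] bounded the signal power for sinusoidal forcing, and Dechant [12] bounded the SNR of the linear response. To our knowledge, the SNR of the diffusion at finite amplitude has not been optimized over waveforms, and its peak has not been located rigorously.

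We solve both problems for slow forcing in the system of [2],

$$
\begin{aligned}
dx&=[a_1x-b_1x^3+\delta xy^2+F(t)]\,dt+\sqrt{2D}\,dW,\\
dy&=[a_2y-b_2y^3+\delta x^2y]\,dt .
\end{aligned}\tag{1}
$$

Here $W$ is a standard Brownian motion. The quantity called $D$ in [2] is our $\sqrt{2D}$. The case $\delta=0$ is the usual quartic double well.

Section 2 describes the forces and states the results. Section 3 treats the noise-free motion, section 4 proves the results, and section 5 concludes.

## 2. Periodic forces and the main result

We take $a_1=b_1=b_2=1$ and $a_2=1.1$, and fix

$$0\le\delta\le0.01,\qquad 0.1\le f\le0.38 .$$

This includes the parameters of [2], where $\delta=0.01$ and $f=0.38$. We work in the invariant region $y^2\ge a_2$, which attracts all orbits with $y\ne0$.

A force is *admissible* if it is measurable, has period $T=2\pi/\omega$ and satisfies $|F|\le f$. Its shape may vary with $T$ and $D$. A square wave is $F_{\rm sq}=f\,\mathrm{sgn}\cos(\omega t-\psi)$, with any phase $\psi$.

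Section 4.2 shows that (1) has a unique statistically periodic regime. Let $\langle\cdot\rangle$ denote expectation in that regime, averaged over a period. The signal, the noise background and the SNR are

$$A=\langle xe^{-i\omega t}\rangle,\qquad S=\lim_{t\to\infty}\frac1t\operatorname{Var}\int_0^t x_se^{-i\omega s}ds,\qquad R=\frac{|A|^2}{S}.$$

Up to a constant factor, this is the standard SNR [1,5]. Equivalently,

$$S=\frac2T\int_0^T\!\!\int_0^\infty \operatorname{Cov}(x_t,x_{t+s})\cos\omega s\,ds\,dt.\tag{2}$$

Put $\alpha=1+\delta a_2$ and $\beta=1-\delta^2$. Under a constant force $h$, equilibria satisfy $y^2=a_2+\delta x^2$ and $\alpha x-\beta x^3+h=0$. For $h=f$, the positive root $x_m$ gives the deep minimum $z_m$. For $h=-f$, the positive roots $x_u<x_s$ give the saddle $z_u$ and the shallow minimum $z_s$. Define

$$\kappa=3\beta x_m^2-\alpha,\qquad K=\frac{2x_m^2\kappa^2}{\pi^2},\qquad \Delta=\inf\frac14\int v^2dt.\tag{3}$$

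The infimum is over controls $v$ for which the noise-free orbit with force $-f+v$ goes from $z_s$ into $x<0$. We call $\frac14\int v^2$ the action of $v$. For $\delta=0$, $\Delta$ is the barrier height $x_m(x_s-x_u)^3/4$. For the parameters of [2], $K\approx2.45$.

**Theorem 1.** *Let $D\to0$ and $T\to\infty$ along any sequence, with any admissible forces.*

*(a) $\limsup DR\le K$. If $DR\to K$, then $\langle|F-F_{\rm sq}|\rangle\to0$ for suitable phases.*

*(b) If $\limsup D\ln T<2\Delta$, then $\limsup DR\le K/16$.*

*(c) For the square wave, $DR\to K$ whenever $\liminf D\ln T>2\Delta$. If instead $D\ln T\to\nu\Delta$ with $1<\nu<2$, then $R=T^{1-2/\nu+o(1)}$.*

**Theorem 2.** *Fix $D_1>0$. Let $R_{\max}(T)$ be the supremum of $R$ over all admissible forces and all $D$ with $\Delta/(4\ln T)\le D\le D_1$. Then*

$$R_{\max}(T)\sim\frac{K}{2\Delta}\ln T\qquad(T\to\infty).\tag{4}$$

*The square wave alone gives the same asymptotic value. Any choices with $R/R_{\max}\to1$ satisfy $D\ln T\to2\Delta$ and $\langle|F-F_{\rm sq}|\rangle\to0$ for suitable phases. In particular, every other fixed shape falls short by a factor bounded away from one.*

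The lower limit on $D$ excludes the familiar divergence at $D\to0$ caused by motion inside one well [1]. Below that limit, a crossing in a given period has vanishing probability for every admissible force (Lemmas 2 and 3).

## 3. Motion in the wells without noise

We use coordinates $z=(x,w)$ with $w=\ln y^2$, and the norm $|x|+|w|$. A variation $(\xi,\eta)$ of a solution under an extra force $v$ obeys

$$\dot\xi=(1+\delta y^2-3x^2)\xi+\delta xy^2\eta+v,\qquad \dot\eta=4\delta x\xi-2y^2\eta.\tag{5}$$

Set

$$Q=\{|x|\le1.6,\ y^2\le1.13\},\qquad B_\pm=Q\cap\{\pm x\ge0.6\}.$$

A path can leave $Q$ only through $|x|=1.6$. The system is symmetric under $(x,F)\to(-x,-F)$. Throughout our parameter range,

$$1.04<x_m<1.16,\qquad 2<\kappa<3.1,\qquad x_u<0.55,\qquad 0.62<x_s<1.$$

*Order.* For $x>0$, the off-diagonal coefficients in (5) are non-negative. Hence solutions with the same noise, and with ordered forces and initial points, stay ordered until the lower one reaches $x=0$.

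*Contraction.* In $B_\pm$, each diagonal coefficient of (5) plus the modulus of the other entry in its column is at most $-0.04$. The worst case is $1.012-3x^2+0.04|x|$ at $|x|=0.6$. The sets $B_\pm$ are convex. So two solutions with the same force and noise approach each other at least as fast as $e^{-0.04t}$ while they lie in the same $B_\pm$.

*Trapping.* A constant force gives a gradient system, so every orbit tends to an equilibrium. For $F\equiv f$, the point $z_m$ attracts $x\ge0$, uniformly on bounded sets. For any admissible force, $(|x|,|y|)$ is bounded above by such a solution.

Also $x-x^3-f>0$ on $[0.55,0.62]$. Thus every admissible force carries $x\ge0.55$ into $x\ge0.62$ in bounded time and keeps it there. In particular, $z_s$ attracts $Q\cap\{x\ge0.55\}$ when $F\equiv-f$.

*Activation energy.* We have

$$0<\Delta<0.165.\tag{6}$$

Positivity holds because the drift opposes escape on $[0.55,0.62]$. For the upper bound, the drift with $F\equiv-f$ is at most $g=1.012x-x^3-0.1$ in $Q\cap\{x\ge0\}$. The feedback $v=-2g_+-\varepsilon$ gives $\dot x\le-|g|-\varepsilon$. Its action is at most $\int_0^1g_+dx+O(\varepsilon)$, and this integral is below $0.164$.

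## 4. Stochastic resonance with arbitrary periodic forces

Write $Z=(x,w)$ for the random solution and $L=D^{-3}$. Positive constants $C,c$ do not depend on $F$, $T$ or $D\le D_1$. "With high probability" (w.h.p.) means with probability $1-o(1)$ as $D\to0$, uniformly in the force, period and initial time.

The drift of $\rho=x^2+y^2$ is at most $C-\rho^2/2$. Consequently $E\rho_t^p\le C_p(1+\rho_0)^p$ for all $t$, and $E\rho_t^p\le C_p$ for $t\ge1$ from any initial point. Integrals of $\rho$ over bounded times have all exponential moments, which justifies the differentiations below.

We use Schilder's theorem [13]: on bounded time intervals, $\sqrt{2D}W$ satisfies the large deviation principle in the uniform norm, with speed $1/D$ and rate $\frac14\int v^2$ at the path $\int v$. The solution depends continuously on the noise. So, for bounded times and initial points, it tracks the noise-free orbit to any fixed accuracy except with probability $e^{-c/D}$.

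### 4.1. Cross-well motion and residence times

**Lemma 1.** *Suppose the $x$-drift is at least a smooth function $g(x)>0$ on $[l,l']$, and $B<\int_l^{l'}g$. For small $D$, a path starting in $x\ge l'$ reaches $l$ by time $t$ with probability at most $(1+t)e^{-B/D}$.*

*Proof.* Let $\hat g=(1-\varepsilon)g$, cut off smoothly to zero on $[l'-\varepsilon,l']$, and put $V=\exp(D^{-1}\int_x^{l'}\hat g)$. The drift of $V$ is at most $V(-\varepsilon\hat g g/D+|\hat g'|)$. This is negative on $[l,l'-\varepsilon]$ and at most $Ce^{C\varepsilon/D}$ beyond. Apply optional stopping and take $\varepsilon$ small. ∎

Since $\int_{1.2}^{1.6}(x^3-1.012x-0.38)\,dx>0.4$ and $\int_0^{1.04}(x-x^3+0.1)\,dx>0.35$, we obtain

$$P(\text{exit from }Q\text{ by time }t)\le(1+t)e^{-0.4/D}\quad\text{from }Q\cap\{|x|\le1.2\},\tag{7}$$

$$P(x\text{ reaches }0\text{ by time }t)\le(1+t)e^{-0.35/D}\quad\text{from }x\ge1.04,\ F\equiv f.\tag{8}$$

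**Lemma 2.** *(i) There is $u_0$ such that a path from $Q\cap\{\pm x\ge0.55\}$ lies in $B_\pm$ throughout $[u_0,L^2]$, except with probability $e^{-c/D}$. For $F\equiv f$, the same holds from $Q\cap\{x\ge0\}$ with $B_+$.*

*(ii) Let $\varepsilon>0$. Uniformly in the initial point and in $t\ge1/D$, w.h.p. $Z_t\in B_+\cup B_-$, $|x_t|\le x_m+\varepsilon$ and $y_t^2\le y_m^2+\varepsilon$.*

*Proof.* (i) Trapping and tracking bring the path into $Q\cap\{0.61\le\pm x\le1.2\}$ at time $u_0$. Now use (7) and Lemma 1 on $[0.6,0.61]$.

(ii) By the Markov property, take $t=1/D$. The moment bounds, trapping and (7) show that w.h.p. the path lies in $Q$ throughout $[t/4,t]$. We show that it leaves the strip $|x|<0.55$.

Run two copies from one point with the same noise, and give the first an extra force $h=\sqrt D$ for unit time. By Girsanov's theorem and Pinsker's inequality, their laws differ by at most $8^{-1/2}$ in total variation. While both remain in the strip and in $Q$, (5) shows that $m=x-x'-|w-w'|$ stays non-negative and satisfies $\dot m\ge0.07m+h$. They therefore cannot both remain there for a time $C\ln(1/D)$.

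The probability of remaining that long is thus at most $(1+8^{-1/2})/2<0.7$. Iteration shows that w.h.p. the path visits $|x|\ge0.55$ during $[t/4,t/2]$, and (i) applies. The last two bounds follow from trapping and tracking over a long fixed interval ending at $t$. ∎

The next lemma adapts the Freidlin–Wentzell exit estimates [13] to noise in one coordinate.

**Lemma 3.** *Let $0<\varepsilon<\Delta$.*

*(i) From $Q\cap\{|x|\ge0.55\}$, w.h.p. $x$ does not vanish before time $e^{(\Delta-\varepsilon)/D}$.*

*(ii) For $F\equiv f$, small $D$ and any initial point, the time to reach $Q\cap\{1.04\le x\le1.2\}$ exceeds $t$ with probability at most $2\exp(-te^{-(\Delta+\varepsilon)/D})$.*

*Proof.* (i) By symmetry and order, take $x>0$ and $F\equiv-f$. Let $U(z)$ be the infimum of the action needed to steer $z$ into $x<0$. It is increasing and upper semicontinuous, and $U(z_s)=\Delta$.

A weak negative control applied for unit time moves $z_s$ strictly below itself in both coordinates. (For $\delta=0$, only $x$ matters.) Hence $U\ge\Delta-\varepsilon/4$ on a small closed ball $\mathcal N$ about $z_s$.

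The same control moves the saddle to $x<x_u$, $y^2\le y_u^2$. From there $x$ falls to zero unaided, since $(1+\delta y_u^2)x-x^3-f<0$ on $[0,x_u)$. So $U$ vanishes on $x\le0$ and on all orbits tending to the saddle or the deep well.

Controlled orbits from $\mathcal N$ with action at most $\Delta-\varepsilon/2$ are uniformly bounded and satisfy $U\ge\varepsilon/4$. They therefore stay in a compact subset of $\{x>0\}$ contained in the basin of $z_s$. By uniform attraction, there are $u\ge1$ and $h>0$ such that any control of action at most $h$ takes this set, in time $u$, into the ball of half the radius of $\mathcal N$. Among $n>\Delta/h$ consecutive intervals of length $u$, one has action at most $h$.

By Schilder's theorem, a path from $\mathcal N$ thus returns to $\mathcal N$ at some time in $[1,nu]$ without reaching $x=0$, except with probability $e^{-(\Delta-3\varepsilon/4)/D}$. Our path w.h.p. enters $\mathcal N$ before reaching $x=0$. At most $1+e^{(\Delta-\varepsilon)/D}$ repetitions prove (i).

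(ii) Use the mirror image $F\equiv-f$. After a bounded time, the path is in $Q$ with probability at least $1/2$. If $x>0$, it is dominated by the path from the upper corner of $Q$.

That corner can be steered into $x<0$ with action below $\Delta+\varepsilon/4$: first let it relax near $z_s$, then use a nearly optimal control. So our path reaches $x\le0$ in bounded time, with $y$ bounded, with probability at least $e^{-(\Delta+\varepsilon/2)/D}$. It then w.h.p. tracks the flow into the deep well. Repeating this attempt proves (ii). ∎

### 4.2. Decay of correlations

Let $\Psi$ be a smooth functional of the path, and let $(\xi,\eta)$ solve (5) with adapted $v$. Gaussian integration by parts gives the derivative of $E\Psi$ along the initial value of $(\xi,\eta)$ as

$$E[\Psi'(\xi,\eta)]-(2D)^{-1/2}E\Big[(\Psi-E\Psi)\int v\,dW\Big].\tag{9}$$

We may prescribe $\xi$, solve for $\eta$, and read off $v$ from (5). The following use of (9) is the method of Hairer and Mattingly [14].

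Let $P_{s,t}$ be the transition operator. Put $\operatorname{osc}\varphi=\sup\varphi-\inf\varphi$ and $\|\nabla\varphi\|=\sup|\nabla\varphi|/(1+\rho)^2$.

**Lemma 4.** *There are constants $C_0,c_0,u_1$ such that $N(\varphi)=\max\{\operatorname{osc}\varphi,\ \sqrt D\|\nabla\varphi\|/(4C_0)\}$ has the following properties.*

*(i) $N(P_{t-1,t}x)\le C$, and $P_{s,t}x$ is Lipschitz on $Q$ with constant $CD^{-1/2}$ for all $s\le t$.*

*(ii) Let $t-s\ge u_1$. Suppose any two initial points can be coupled so that, with probability at least $p\ge0$, they end in $Q$ at distance at most $c_0\sqrt D$. Then $N(P_{s,t}\varphi)\le(1-p/2)N(\varphi)$.*

*Proof.* For a unit initial variation, let $\xi$ decrease linearly to zero in unit time. Afterwards $\eta$ decays at least as fast as $e^{-2t}$. The moment bounds give $E\int v^2\le C(1+\rho_s)^4$. Equation (9) now yields (i) and, for $t-s\ge1$,

$$\|\nabla P_{s,t}\varphi\|\le C_0D^{-1/2}\operatorname{osc}\varphi+C_0e^{-2(t-s)}\|\nabla\varphi\|.$$

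For large $u_1$, the gradient part of $N(P_{s,t}\varphi)$ is therefore at most $N(\varphi)/2$. For small $c_0$, the values of $\varphi$ at successfully coupled points differ by at most $N(\varphi)/2$. Hence $\operatorname{osc}P_{s,t}\varphi\le(1-p/2)N(\varphi)$. ∎

For any admissible force, (ii) holds on intervals of length between $u$ and $2u$, with $u=C\ln(2+1/D)$ and $p\ge e^{-Cu/D}$. To see this, take independent copies. After unit time, each lies in a fixed compact set with probability at least $1/2$. Require $x$ then to stay within $c\sqrt D$ of a path that moves linearly to zero in unit time and rests there. The drift is bounded in this tube, so Girsanov's theorem and the Brownian small-ball estimate give the stated $p$. At the end, both $x$ and $w-\ln a_2$ are within $c_0\sqrt D/4$ of zero.

A periodic regime exists by the moment bounds and the Krylov–Bogoliubov argument. Lemma 4 makes it unique and gives exponentially decaying correlations. Moreover,

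$$\Phi(t,z)=\int_t^\infty[P_{t,s}x(z)-Ex_s]e^{-i\omega s}ds$$

is Lipschitz on $Q$ with constant at most $Cu/(p\sqrt D)$, which is below $e^{D^{-2}}$ for small $D$. The process

$$M_t=\int_0^t(x_s-Ex_s)e^{-i\omega s}ds+\Phi(t,Z_t)$$

is a martingale, and $\Phi(t,Z_t)$ is bounded in mean square. By periodicity and orthogonality of increments,

$$E|M_{t+T}-M_t|^2=TS.\tag{10}$$

### 4.3. Upper bound on the signal-to-noise ratio

We prove Theorem 1(a). The first step is a Cramér–Rao argument, related to the fluctuation–response inequalities of [12].

Apply (9) to $\Psi=\int_0^tx_se^{-i\omega s}ds$, with zero initial variation and $\xi_s=e^{i\omega s}$ for $s\ge1$. The first term is $t+O(1)$. The Cauchy–Schwarz inequality gives

$$S\ge2D/\Lambda,\qquad\Lambda=\lim_{t\to\infty}\frac1tE\int_0^t|v|^2ds.\tag{11}$$

By the moment bounds, $R\le C/D$ for all $D\le D_1$ and $T\ge1$. Equation (5) gives $\Lambda=\langle\lambda^2\rangle+O(\omega)$, where

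$$\lambda_t=3x_t^2-1-\delta y_t^2-4\delta^2x_ty_t^2\int_{-\infty}^tx_s\exp\Big(-2\int_s^ty^2\Big)ds.$$

At $z_m$ this expression equals $\kappa$.

Put $q=x_m^2-x^2$ and $k=y_m^2-y^2$. Averaging the equation for $w$ gives $\langle k\rangle=\delta\langle q\rangle$.

By Lemma 2 and tracking, over any fixed stretch of the past the path w.h.p. lies in a single $B_\pm$ and has $q,k\ge-\varepsilon$. The memory in $\lambda$ decays exponentially, and all moments are bounded. Up to errors that vanish in mean square, we may therefore assume $0.6\le x\le x_m$ and $k\ge0$ throughout the past. The negative well is symmetric.

Let a bar denote the average over the past with weight $2y_m^2e^{-2y_m^2(t-s)}$. Since $x\ge x_m(1-q/x_m^2)$ and $x_m^2<2y_m^2$, the term subtracted last in $\lambda$ is at least

$$2\delta^2x\bar x\,y^2/y_m^2\ \ge\ 2\delta^2(x_m^2-q-\bar q-2k).$$

Thus $\lambda-\kappa\le-3q+\Gamma$, where

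$$\Gamma=\delta k+2\delta^2(q+\bar q+2k)\ge0,\qquad\langle\Gamma\rangle\le6\delta^2\langle q\rangle.$$

Also $2\le\lambda+\kappa\le7$, so $\lambda^2-\kappa^2\le7\Gamma-6q$. Consequently

$$\Lambda\le\kappa^2-5\langle q\rangle+o(1),\qquad\langle q\rangle\ge-o(1).\tag{12}$$

For a suitable phase,

$$|A|=\langle x\cos(\omega t-\psi)\rangle\le2x_m/\pi+o(1).$$

Together with (11) and (12), this gives $DR\le K+o(1)$.

If $DR\to K$, then $\langle q\rangle\to0$, $\langle k\rangle\to0$ and $|A|\to2x_m/\pi$. With $\chi=\operatorname{sgn}\cos(\omega t-\psi)$, it follows that $\chi x\to x_m$ and $y^2\to y_m^2$ in probability, jointly over the noise and the phase of the cycle. Multiply the equation for $Ex_t$ by $\chi$ and average. The derivative contributes $O(1/T)$, so

$$\langle\chi F\rangle\to x_m^3-x_m-\delta x_my_m^2=f.$$

Finally, $\langle|F-f\chi|\rangle=f-\langle\chi F\rangle\to0$. ∎

### 4.4. Noise due to the scatter of switching times

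We next show that no waveform can time the crossings more sharply than the escape time of the shallow well. Let $\Pi(t)=P(x_t>0)$.

**Lemma 5.** *Fix $\gamma>0$ and $0<\varepsilon<\Delta$, and put $r=e^{(\Delta-\varepsilon)/D}$. If $D$ is small, $T\le e^{0.35/D}$ and $\operatorname{osc}\Pi>8\gamma$, then*

$$TS\ge\gamma^2r^2/12.$$

*Proof.* By periodicity, there are $t_0<t_1\le t_0+T/8$ with $\Pi(t_1)-\Pi(t_0)\ge\gamma$.

*Coupling.* Let $Z'$ be in the periodic regime, and start $Z$ from $Z'_{t_0}$. Let $\theta$ and $\theta'$ be their first times from $t_0$ onwards with $x\ge0.55$. Drive $Z$ by independent noise until $\theta$, and by the noise of $Z'$ afterwards. Each copy has the law of the periodic regime. Given the starting point, $\theta$ is independent of $Z'$ and has the law of $\theta'$.

Lemma 2 gives $P(Z_{t_0}\in B_-,\ \theta'\le t_1)\ge\gamma-o(1)$. By symmetry and Jensen's inequality,

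$$\mathcal E=\{Z_{t_0}\in B_-,\ \theta\le\theta'\le t_1\}$$

has probability at least $\gamma^2/2-o(1)$. From now on we work on $\mathcal E$ and discard events of probability $o(1)$.

By (7), both copies stay in $Q$ for a period. By Lemma 3(i), $\theta-t_0\ge r$, so $T\ge r\gg L$. By independence and Lemma 2(ii), $Z'_\theta\in B_+\cup B_-$. Since $\theta\le\theta'$, it lies in $B_-$.

*Separation.* Let $\sigma$ be the first time after $\theta$ when $x,x'$ are both at least $0.55$ or both at most $-0.55$. Put $d=x-x'$. After $\theta$,

$$\dot d=d(1+\delta y^2-x^2-xx'-x'^2)+\delta x'(y^2-y'^2).$$

If $d=0.01$ before $\sigma$, then $|x|,|x'|\le0.56$, and

$$\dot d\ge0.01(1-3\cdot0.56^2-0.56\cdot0.03)>0.$$

Thus $d\ge0.01$ on $[\theta,\sigma]$, which also forces $\sigma\le\theta'\le t_1$. On this interval,

$$Y_t=\int_{t_0}^td_s\cos\omega(s-t_0)\,ds$$

increases at a speed between $0.007$ and $3.2$.

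We claim that $|Y_\sigma|>2r$. If $Y_\theta\ge-3r$, put $\theta_1=\theta$. Otherwise, let $\theta_1$ be $1/D$ after the first subsequent time at which $Y=-3r$.

- If $\sigma\le\theta_1$, then $Y_\sigma\le-3r+3.2/D<-2r$.
- If $\sigma>\theta_1$, then at the stopping time $\theta_1$ the copies lie on opposite sides with $|x|,|x'|\ge0.55$. This was shown above for $\theta_1=\theta$, and follows from Lemma 2(ii) otherwise. By Lemma 3(i) with $\varepsilon/2$, neither changes sign during the next $1000r$ units of time. Hence $Y_\sigma\ge-3r+7r>2r$.

*Merging.* By Lemma 2(i) and contraction, the copies are within $Ce^{-0.04L}$ at time $\sigma+L$. Their values of $\Phi$ then differ by at most $Ce^{D^{-2}-0.04D^{-3}}=o(1)$. The martingale

$$G_t=\operatorname{Re}\,e^{i\omega t_0}\big[(M_t-M_{t_0})-(M'_t-M'_{t_0})\big]$$

therefore satisfies $G_{\sigma+L}=Y_\sigma+O(L)$. So $|G|$ reaches $r$ within one period with probability at least $\gamma^2/3$. By Doob's inequality and (10), this probability is at most $4TS/r^2$. ∎

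*Proof of Theorem 1(b).* By (6), Lemma 5 applies. On any subsequence where $\operatorname{osc}\Pi$ stays bounded away from zero, it gives $S\ge e^{c/D}$, and so $R\to0$.

It remains to treat $\operatorname{osc}\Pi\to0$. By Lemma 2(ii), $Ex_t$ lies within $o(1)$ of

$$[\,0.6\Pi-x_m(1-\Pi),\ \ x_m\Pi-0.6(1-\Pi)\,].$$

This interval has length $x_m-0.6<x_m/2$ and is constant in time up to $o(1)$. Hence $|A|\le x_m/(2\pi)+o(1)$. Equations (11) and (12) give $DR\le K/16+o(1)$. ∎

### 4.5. Signal-to-noise ratio of the square wave

We prove Theorem 1(c). Assume $\liminf D\ln T>\Delta$. Choose $\varepsilon$ so small that $\tau=e^{(\Delta+\varepsilon)/D}=o(T)$ and $2(\Delta+\varepsilon)<0.34$.

Use Lemma 3(ii) with $\varepsilon/2$, followed by (7) and (8). While $F\equiv f$, a path from any initial point satisfies

$$P\big(Z\in Q\cap\{x>0\}\text{ throughout }[\tau,t]\big)\ge1-Cte^{-0.35/D}.\tag{13}$$

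Put $\mu=\tau e^{-0.35/D}$. Note that $\tau\mu$ is exponentially small.

*All phases.* Divide each half cycle into blocks of length between $2\tau$ and $4\tau$. By (13), Lemma 2(i) and contraction, driving two copies with the same noise gives $p=1/2$ in Lemma 4(ii) on each block. Incomplete blocks can be merged with their neighbours and treated with $p=0$. Therefore

$$|\operatorname{Cov}(x_t,x_{t+s})|\le Ce^{-cs/\tau}\qquad\text{for all }t,\ s\ge0.\tag{14}$$

Call $t$ *interior* if the force is constant on $[t-2\tau,t+\tau]$. The other times form a fraction $O(\tau/T)$ of the cycle. By (14), they contribute $O(\tau^2/T)$ to (2).

*Interior phases, long lags.* Take $F=f$ near $t$. Let $Z'_t$ be an independent copy of $Z_t$, and use the same noise afterwards. Then

$$\operatorname{Cov}(x_t,x_{t+s})=E[x_t(x_{t+s}-x'_{t+s})].$$

Both paths lie in $Q\cap\{x>0\}$ on $[t,t+\tau]$, except with probability $C\mu$.

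Consider $n$ successive intervals of length $2L$. On each, conditionally on starting in that region, the copies come within $e^{-cL}$ except with probability $e^{-c/D}$. For a sufficiently large fixed $n$, the probability that no attempt succeeds is at most $C\mu$.

At the end of the first successful interval, apply Lemma 4(i). On the failure event, apply Hölder's inequality. For every $b<1$ this gives

$$|\operatorname{Cov}(x_t,x_{t+s})|\le C_b\mu^b\qquad(s\ge2nL).$$

With (14), these lags contribute at most $C_b\tau\mu^b/D$ to the inner integral in (2). This is exponentially small for $b$ close to one.

*Interior phases, short lags.* By (13) and Lemma 2(i), $Z$ lies in $B_+$ throughout $[t-L,t+2nL]$ except with probability $e^{-c/D}$. The same holds for $Z'$ from time $t$. Contraction bounds the covariance by $Ce^{-0.04s}+e^{-c/D}$ for $s\le2nL$. Lags between $D^{-1/4}$ and $2nL$ thus contribute $o(D)$.

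For the remaining lags, let $\zeta$ be the stationary solution of (5) at $z_m$, driven by $\sqrt{2D}\,\dot W$. It is Gaussian and of size $\sqrt D$. The path $z_m+\zeta$ solves (1) with error $O(|\zeta|^2)$, and lies in $B_+$ on $[t-L,t+L]$ except with probability $e^{-c/D}$. Contraction gives $Z-z_m-\zeta=O(D)$ in mean-square norm on $[t,t+D^{-1/4}]$.

Replacing $Z$ by $z_m+\zeta$ therefore changes each covariance by $O(D^{3/2})$, and their integral by $O(D^{5/4})$. The static response of (5) at $z_m$ is $\xi=v/\kappa$. So the first component of $\zeta$ has zero-frequency spectral density $2D/\kappa^2$.

Collecting the contributions, and using $Ex_t=\pm x_m+o(1)$ at interior times, we find

$$S=\frac{2D}{\kappa^2}(1+o(1))+O(\tau^2/T),\qquad|A|\to\frac{2x_m}{\pi}.\tag{15}$$

If $\liminf D\ln T>2\Delta$, a small $\varepsilon$ makes $\tau^2/T$ exponentially small. Then $DR\to K$.

If $D\ln T\to\nu\Delta$ with $1<\nu<2$, then $\operatorname{osc}\Pi\to1$ by (13). Lemma 5 and (15), with $\varepsilon$ arbitrarily small, give $S=T^{2/\nu-1+o(1)}$. This proves Theorem 1(c). ∎

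### 4.6. Height and position of the peak

We prove Theorem 2. The square wave with $D=(2\Delta+\varepsilon)/\ln T$ gives

$$R\sim\frac{K\ln T}{2\Delta+\varepsilon}.$$

Letting $\varepsilon\to0$ proves the lower bound in (4), using square waves alone.

Now take any sequence in the stated range with $R\ge(1-o(1))K\ln T/(2\Delta)$. The bound $R\le C/D$ forces $D\to0$. Theorem 1(a) then gives $\limsup D\ln T\le2\Delta$.

Suppose a subsequence had $D\ln T$ bounded above by a number below $2\Delta$. Theorem 1(b) and the lower limit on $D$ would give $R\le(1+o(1))K\ln T/(4\Delta)$, a contradiction. Hence $D\ln T\to2\Delta$ and $DR\to K$.

This proves (4), and Theorem 1(a) gives convergence to a square wave. A fixed shape that is not almost everywhere a square wave has positive $L^1$ distance from the compact family of shifted square waves. This gives the last assertion. ∎

## 5. Summary and conclusion

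The square wave, found in [2] to be the best of six forces, is asymptotically the unique best among all forces of the same amplitude. Its peak SNR is $K\ln T/(2\Delta)$ to leading order. At the peak, the ratio of output to input SNR tends to $(x_m\kappa/f)^2$, about $84$ for the parameters of [2].

The optimum occurs where the escape time $e^{\Delta/D}$ is $T^{1/2+o(1)}$. At weaker noise, the scatter of the switching times dominates the background. At stronger noise, the fluctuations inside the wells do.

The residence time does not locate this optimum. By (13), the orbit spends all but $o(T)$ of each half cycle on the favoured side, w.h.p., throughout $\Delta<\lim D\ln T<0.35$. Within that range the SNR varies from nearly $T^{-1}$ to order $\ln T$.

The exponent in Theorem 1(c) agrees with what the two-state formulas of [5] suggest for $\delta=0$. Those formulas omit the fluctuations inside the wells, and for fixed $D\ln T>2\Delta$ they predict growth as a power of $T$. Theorem 1(a) shows that the diffusion cannot achieve this with any waveform.

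Our results are asymptotic in $T$ and do not determine the optimum at a given frequency such as $\omega=0.05$. That problem, and amplitudes below $0.1$, remain open here.
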